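# Long Damped-Driven Granular Crystals: A Sharp Stability Threshold for Dark Breathers and Multibreathers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct exact dark breathers and multibreathers in a long granular chain actuated out of phase near its cutoff frequency, and we determine their largest Floquet multiplier asymptotically. Its growth rate is set by the larger of two contributions. One comes from a nonlocal nonlinear Schrödinger (NLS) equation. The other, which that equation misses, comes from the decay of the drive into two phonons at the boundaries and depends on the arithmetic of the number of beads $N$. If the scaled drive amplitude $a$ and damping $\gamma$ satisfy $a/[\gamma(N+1)]<2/3$, every NLS-stable state is asymptotically stable in all sufficiently long chains. The constant $2/3$ is optimal. Below this threshold, arbitrarily many stable multibreathers with different numbers of dips can coexist at one amplitude and frequency.

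*Introduction.* Discrete breathers are time-periodic, spatially localized states of nonlinear lattices [1]. Their dark counterparts are dips in an oscillating background. Small-amplitude dark breathers are known to exist in Hamiltonian Fermi-Pasta-Ulam (FPU) chains [2]. In granular crystals they were described by a defocusing NLS equation and found numerically to have weak oscillatory instabilities [3].

Chong *et al.* [4] produced such states in a damped chain of 21 beads driven at both ends. They showed that the actuation selects the number of dips and that two patterns can coexist. Their evidence for existence and stability is experimental and numerical, and their computed branches contain many Neimark-Sacker and period-doubling points.

Related theory does not settle which of these states are stable. Envelope and elliptic-function descriptions of bistability in boundary-driven FPU chains are formal [5]. The justification of the NLS equation for FPU lattices concerns finite times [6]. The length-independent construction of periodic states in [7] treats pinned chains forced outside the phonon band. It is also known that three-wave resonances in the bulk can invalidate NLS approximations [8], and that boundaries give lattice solutions slowly decaying Fourier tails [9]. Tails of this kind create the resonant coupling found below.

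Our aim is to decide the stability of dark multibreathers for the full lattice, taking all $2N$ Floquet multipliers into account. To our knowledge, neither the resulting formula nor the threshold it implies has appeared before.

*Theoretical Setup.* We use the model of [4], with precompression $\delta_0$, cutoff frequency $f_0$, damping time $\tau$ and driving frequency $f_b$. Measuring displacement in units of $\delta_0$ and time in units of $1/(\pi f_0)$ gives

$$
\ddot u_n+\gamma\dot u_n=F(y_{n-1})-F(y_n),\qquad y_n=u_n-u_{n+1},\qquad u_0=-u_{N+1}=a\cos\omega t. \tag{1}
$$

Here $n=1,\dots,N$ with $N$ odd, $\gamma=1/(\pi f_0\tau)$, $\omega=2f_b/f_0$, and $F(y)=\frac23([1+y]_+^{3/2}-1)$. Thus

$$F(y)=y+\tfrac p2y^2+\tfrac q6y^3+\cdots,\qquad p=\tfrac12,\quad q=-\tfrac14.$$

Put $L=N+1$ and $\varepsilon=1/L$. The linear frequencies are $\omega_j=2\sin(\pi j\varepsilon/2)$ for $1\le j\le N$. Dispersion, nonlinearity, drive and damping balance when

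$$
\omega=2-\varepsilon^2\Omega/4,\qquad a=\varepsilon\alpha,\qquad \gamma=\varepsilon^2\Gamma, \tag{2}
$$

with $\Omega\in\mathbb R$ and $\alpha,\Gamma>0$ fixed. We write $\theta=\alpha/\Gamma=a/(\gamma L)$ and $\langle g\rangle=\int_0^1g\,dx$. The envelope problem is

$$
\mathcal E(U)+2i\Gamma U=0,\qquad U(0)=-U(1)=\alpha, \tag{3}
$$

$$
\mathcal E(U)=U''+\Omega U+\big(h\langle|U|^2\rangle-c|U|^2\big)U,
$$

where $h=4p^2=1$ and $c=4p^2-2q=3/2$. The nonlocal term arises because the mean length of the chain is fixed. A *dip* is a local minimum of $|U|$ in $(0,1)$.

The linearization of $\mathcal E$, with Dirichlet conditions, is the real-linear self-adjoint operator

$$
Hv=v''+\big(\Omega+h\langle|U|^2\rangle-2c|U|^2\big)v-cU^2\bar v+hU\langle\bar Uv+U\bar v\rangle .
$$

Let $\mathcal J$ denote multiplication by $i$, and let $\zeta$ range over the eigenvalues of the complexification of $\mathcal JH/4$. The time-dependent NLS equation associated with (3) predicts the growth exponents $\varepsilon^2(\zeta-\Gamma/2)$. Set $\sigma_{\rm env}=\sup\operatorname{Re}\zeta$. We call $U$ *nondegenerate* if $\Gamma/2$ is not an eigenvalue, and *NLS-stable* if $\sigma_{\rm env}<\Gamma/2$.

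*Results.* The first theorem holds for any $F$ that is analytic near $0$ and has the above form of expansion, whatever the values of $p$ and $q$. Both theorems are proved in the supplemental material.

**Theorem 1.** *Let $U$ be a nondegenerate solution of (3). For all large even $L$, Eq. (1) has a $2\pi/\omega$-periodic solution*

$$u_n(t)=\varepsilon(-1)^n\operatorname{Re}\big[U(\varepsilon n)e^{i\omega t}\big]+O(\varepsilon),$$

*whose strain satisfies, uniformly in $n$ and $t$,*

$$y_n(t)=2\varepsilon(-1)^n\operatorname{Re}\big[U(\varepsilon n)e^{i\omega t}\big]+O(\varepsilon^2).$$

*The largest real part $\rho_L$ of its Floquet exponents satisfies*

$$
L^2\rho_L=-\Gamma/2+\max\{\sigma_{\rm env},\sigma_L\}+o(1)\qquad(L\to\infty), \tag{4}
$$

*where*

$$
\sigma_L^2=\max_{\substack{1\le j,j'\le N\\ j+j'\ \rm even}}\Big[p^2\alpha^2\Big(2+\frac{\omega_j\omega_{j'}}4\Big)-\frac{\Delta_{jj'}^2}4\Big]_+, \tag{5}
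$$

$$
\Delta_{jj'}=L^2(\omega_j+\omega_{j'}-\omega)+\beta,\qquad \beta=(q-p^2)\langle|U|^2\rangle .
$$

The envelope is stated most precisely for the strain. The displacement also carries a static part of order $\varepsilon$, obtained by summing the mean strain.

The rate $\sigma_L$ describes decay of the drive into phonons $j$ and $j'$. Conservation of wave number forbids this process in the bulk, but the boundaries permit it at exactly the order of the damping. Its strength involves only the boundary value $\alpha$. The breather profile enters only through the frequency shift $\beta$.

Next we find the multibreathers, now for the Hertz law. Let $K$ and $E$ be the complete elliptic integrals of modulus $\eta\in(0,1)$. For even $j\ge2$ define

$$
\varphi_j=\tfrac{2}{\sqrt3}\,\eta b\operatorname{sn}(bx,\eta),\qquad b=2jK,
$$

$$
\Omega_j(\eta)=4j^2K\big[(\eta^2-\tfrac13)K+\tfrac43E\big],\qquad
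\theta_*(\eta)=\frac2{\sqrt3}\,\frac{K-E}{\eta K}. \tag{6}
$$

The function $\Omega_j$ increases from $\pi^2j^2$ to $\infty$. Hence each $\Omega>\pi^2j^2$ determines a modulus $\eta_j$.

**Theorem 2.** *Fix $\theta>0$ and $\Omega>0$, with $\Omega\ne\pi^2j^2$ for all even $j$. Let $\alpha=\theta\Gamma$, with $\Gamma$ sufficiently small.*

*(i) Problem (3) has an NLS-stable solution $U_0=O(\Gamma)$ with $2\lfloor\sqrt\Omega/2\pi\rfloor+1$ dips.*

*(ii) Suppose also that $\Omega$ avoids a certain locally finite set, and let $j$ be even with $\pi^2j^2<\Omega$. If $\theta<\theta_*(\eta_j)$, no solution lies near the circle $\{e^{i\chi}\varphi_j\}$. If $\theta>\theta_*(\eta_j)$, exactly two do:*

$$U_j^\pm=e^{i\chi_\pm}\varphi_j+O(\Gamma),\qquad \sin\chi_\pm=\theta_*(\eta_j)/\theta,\qquad \pm\cos\chi_\pm>0.$$

*Both are nondegenerate. The state $U_j^+$ has $j-1$ dips and $\sigma_{\rm env}=0$. The state $U_j^-$ has $j+1$ dips and $\sigma_{\rm env}>\Gamma/2$.*

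Combining the theorems gives the threshold.

**Corollary.** *For the Hertzian chain:*

*(a) If $\theta<2/3$, every NLS-stable solution of (3) yields an asymptotically stable periodic solution for all large odd $N$.*

*(b) Let $U$ be nondegenerate and $\theta>2/3$. Suppose that, for some integer $m\ge0$,*

$$
\big|\Omega-2\langle|U|^2\rangle-\pi^2m^2\big|<2\sqrt{9\alpha^2-4\Gamma^2}. \tag{7}
$$

*Then the periodic solution is unstable for all large $N\equiv5\pmod 6$. For every $\theta>2/3$, this occurs for NLS-stable states with any prescribed odd number of dips.*

*(c) Given $\theta<2/3$ and any integer $n_0$, there are $\Omega$ and $\Gamma$ such that every sufficiently long chain with odd $N$ has $n_0$ coexisting asymptotically stable multibreathers, all with different numbers of dips.*

*Proof.* (a) A pair contributes to (5) only if $\Delta_{jj'}$ is bounded. Then $\omega_j+\omega_{j'}=2+O(\varepsilon^2)$, so $\omega_j\omega_{j'}\le1+o(1)$. Hence $\sigma_L\le\frac32|p|\alpha+o(1)=\frac34\alpha+o(1)$, and (4) gives $\rho_L<0$.

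(b) If $6\mid L$, take $j=L/3-m$ and $j'=L/3+m$. Their sum is even, and $\omega_j+\omega_{j'}=2\cos(\pi m\varepsilon/2)$. (Exact frequency relations of this kind are familiar from FPU normal form theory [10].) Then $\omega_j\omega_{j'}\to1$ and $4\Delta_{jj'}\to\Omega-\pi^2m^2-2\langle|U|^2\rangle$. So (7) gives $\liminf\sigma_L>\Gamma/2$. For the last claim, take $U_0$ at $\Omega=\pi^2m^2$ with $m$ odd. It has $m$ dips. The left side of (7) is $O(\Gamma^2)$, while the right side is a positive multiple of $\Gamma$.

(c) Since $(K-E)/K<\eta^2$, we have $\theta_*(\eta)<\theta$ whenever $\eta\le\eta_0:=\sqrt3\,\theta/2$. Thus $U_j^+$ exists for every even $j$ with $\pi^2j^2<\Omega<\Omega_j(\eta_0)$. As $\Omega_j(\eta_0)/j^2$ is a constant larger than $\pi^2$, the number of such $j$ tends to infinity with $\Omega$. Choose a large admissible $\Omega$, then a small $\Gamma$, and apply (a). ∎

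In physical units, the threshold on the actuation amplitude is

$$
a_c=\frac23\,\frac{(N+1)\,\delta_0}{\pi f_0\tau}.
$$

For $\Omega$ slightly above $4\pi^2$, the states $U_2^+$, $U_2^-$ and $U_0$ are a stable single dip, an unstable three-dip state and a stable three-dip state. This is the bistable configuration reported in [4], now proved for long chains. On the other hand, $\theta_*\to2/\sqrt3>2/3$ as $\eta\to1$. At weak damping, therefore, well-separated tanh-shaped dips exist only above the threshold, where phonon pairs can destabilize them.

*Conclusions/Future Challenges.* Equation (4) reduces the stability of dark multibreathers in long chains to an NLS eigenvalue problem and an explicit finite maximum. It gives a sharp range of validity for NLS stability predictions and proves multistability of arbitrarily high order. It also supplies a mechanism for oscillatory instabilities like those computed in [4].

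The results are asymptotic. We give no explicit minimal length, so they do not certify the case $N=21$. We also do not prove that the states lie on one coiled branch. Above the threshold, it remains open how often $\sigma_L<\Gamma/2$ as $L$ varies. This is a question about lattice points near dilates of the curve $\sin x+\sin y=1$.

---

## SUPPLEMENTAL MATERIAL

Constants in $O(\cdot)$, $\lesssim$ and $\asymp$ do not depend on $L$. Superscripts $(m)$ denote coefficients of $e^{im\omega t}$.

***Construction of the periodic solutions.*** Let $(Dz)_n=z_n-z_{n+1}$ for $0\le n\le N$, with $z_0=z_L=0$. The map $D$ is a bijection onto the vectors with zero sum. Let $P$ be the orthogonal projection onto them. On this subspace, $\Lambda=DD^T$ has eigenvalues $\omega_k^2$ and orthonormal eigenvectors

$$
\psi_k(n)=\sqrt{2\varepsilon}\cos\pi k\varepsilon(n+\tfrac12),\qquad 1\le k\le N.
$$

We will use $\|\Lambda\|_{\ell^\infty}\le4$ and

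$$\psi_{L-l}(n)=(-1)^n\sqrt{2\varepsilon}\sin\pi l\varepsilon(n+\tfrac12).$$

Write $u_n^{(1)}=\frac\varepsilon2(-1)^nZ_n$, where $Z_n=Z(\varepsilon n)$ and $Z$ lies in a bounded set of Lipschitz functions with $Z(0)=-Z(1)=\alpha$. Then $y_n^{(1)}=\varepsilon(-1)^nB_n$, with $B_n=(Z_n+Z_{n+1})/2$. With $f=F(y)-y$, the harmonics $m\neq\pm1$ of (1) are equivalent to

$$
y^{(0)}=-Pf^{(0)},\qquad y^{(m)}=(m^2\omega^2-i\gamma m\omega-\Lambda)^{-1}\Lambda f^{(m)}\quad(|m|\ge2).
$$

The linear operators here are uniformly bounded on $\ell^\infty$. In the Banach algebra with norm $\sum_m\|y^{(m)}\|_\infty$, the system is a contraction on a ball of radius $O(\varepsilon^2)$. Since $\Lambda(B^2)=O(\varepsilon)$, its solution satisfies

$$
y^{(0)}=-p\varepsilon^2P|B|^2+O(\varepsilon^3),\qquad \sum_{|m|\ge2}\|y^{(m)}\|_\infty=O(\varepsilon^3).
$$

The first harmonic of (1) reads

$$
\frac{Z_{n+1}-2Z_n+Z_{n-1}}{\varepsilon^2}+\frac{4-\omega^2+i\gamma\omega}{\varepsilon^2}Z_n+\frac{2(-1)^n}{\varepsilon^3}\big(f_n^{(1)}-f_{n-1}^{(1)}\big)=0. \tag{S1}
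$$

Here $f^{(1)}=py^{(0)}y^{(1)}+\frac q2|y^{(1)}|^2y^{(1)}+O(\varepsilon^4)$. So the last two terms of (S1) equal

$$(\Omega+2i\Gamma+h\langle|Z|^2\rangle-c|Z_n|^2)Z_n+O(\varepsilon).$$

Inverting the second difference and interpolating linearly turns (S1) into $Z=\mathcal T_L(Z)$. Inverting $\partial_x^2$ turns (3) into $U=\mathcal T(U)$. On bounded sets, $\mathcal T_L-\mathcal T=O(\varepsilon)$ in the Lipschitz norm. The maps and this estimate extend holomorphically when $Z$ and $\bar Z$ are treated as independent, so the derivatives converge as well.

The operator $\mathcal T'(U)$ is compact, and nondegeneracy makes $1-\mathcal T'(U)$ invertible. Hence $\mathcal T_L$ has a fixed point $Z=U+O(\varepsilon)$. This is the periodic solution of Theorem 1.

By (S1), $B_n=U(\varepsilon n)+O(\varepsilon)$ has first differences $O(\varepsilon)$ and second differences $O(\varepsilon^2)$. The stiffness variation $\kappa=F'(y)-1$ has the harmonics

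$$
\kappa^{(1)}=p\varepsilon(-1)^nB,\qquad
\kappa^{(0)}=\varepsilon^2\big[(q-p^2)|U|^2+p^2\langle|U|^2\rangle\big],\qquad
\kappa^{(2)}=\tfrac q2\varepsilon^2U^2, \tag{S2}
$$

and their conjugates, up to $O(\varepsilon^3)$ in the algebra norm.

***The Floquet problem.*** Perturbations obey $\ddot z+\gamma\dot z=-D^T(1+\kappa)Dz$. Substituting

$$Dz=e^{(i\nu-\gamma/2)t}\sum_mw_me^{im\omega t}$$

gives

$$
(s_m^2\Lambda^{-1}-1)w_m=(\mathcal Vw)_m,\qquad s_m^2=(\nu+m\omega)^2+\gamma^2/4. \tag{S3}
$$

The operator $\mathcal V=P\kappa P$ is self-adjoint on $\ell^2(\mathbb Z;\operatorname{ran}D)$ and has norm $O(\varepsilon)$. We write $R_m=\Lambda(s_m^2-\Lambda)^{-1}$. The growth rate is $-\gamma/2-\operatorname{Im}\nu$.

Liouville's formula gives $\rho_L\ge-\gamma/2$. For $\tilde z=e^{\gamma t/2}z$, the energy $|\dot{\tilde z}|^2+|D\tilde z|^2$ has logarithmic derivative $O(\varepsilon)$, because $\kappa=O(\varepsilon)$ and $|z|\lesssim L|Dz|$. Hence $\operatorname{Im}\nu=O(\varepsilon)$.

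Using $\nu\mapsto\nu+\omega$ and $\nu\mapsto-\bar\nu$, we may assume $0\le r:=\operatorname{Re}\nu\le\omega/2$. It suffices to prove (4) along subsequences. We therefore treat separately the cases $r=O(\varepsilon^2)$ and $r/\varepsilon^2\to\infty$.

***Exponents with $r=O(\varepsilon^2)$.*** Here $\operatorname{Re}s_0^2\le O(\varepsilon^4)$ and $\omega_k\ge2\varepsilon$, so the $R_m$ with $m\ne\pm1$ are uniformly bounded. Eliminating those harmonics by a Neumann series leaves

$$(s_{\pm1}^2\Lambda^{-1}-1)w_{\pm1}=(Tw)_{\pm1},$$

where, up to $O(\varepsilon^3)$ and the projection $P$,

$$
(Tw)_1=\kappa^{(0)}w_1+\kappa^{(2)}w_{-1}+\kappa^{(1)}R_0\big(\kappa^{(-1)}w_1+\kappa^{(1)}w_{-1}\big)+\kappa^{(-1)}R_2\kappa^{(1)}w_1.
$$

The formula for $(Tw)_{-1}$ is analogous, and $\|T\|=O(\varepsilon^2)$. The diagonal entries on the left have modulus $\gtrsim|\operatorname{Im}\nu|$. Therefore $\nu=-i\varepsilon^2\zeta$ with $\zeta$ bounded.

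Identify $\psi_{L-l}$ with $\sqrt2\sin\pi lx$, and $(w_1,w_{-1})$ with $(v,\bar v)$. After multiplication by $4\varepsilon^{-2}$, the diagonal entries become

$$
a_l+(1+\varepsilon^2a_l/4)\big(-\Omega\mp4i\zeta+O(\varepsilon^2)\big),\qquad a_l=4\varepsilon^{-2}\tan^2(\pi l\varepsilon/2).
$$

Note that $a_l\ge\pi^2l^2$ and $a_l\to\pi^2l^2$.

Now $R_0=-P+O(\varepsilon^2)$. The term containing $R_2$ drops out in the limit, since its factor $\Lambda$ acts on a slowly varying vector. By (S2), the matrix elements of the bounded operators $4\varepsilon^{-2}T$ converge to those of

$$
(h\langle|U|^2\rangle-2c|U|^2)v-cU^2\bar v+hU\langle\bar Uv+U\bar v\rangle
$$

and its conjugate. The limiting equation is thus $(H+4\zeta\mathcal J)v=0$.

Multiply on both sides by $\operatorname{diag}(a_l^{-1/2})$, extended by zero for $l>N$. These diagonal operators converge in norm to a compact operator. The problem takes the form $(1-\mathcal K_L(\zeta))x=0$, with $\mathcal K_L$ compact, analytic and locally uniformly norm convergent.

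By the operator Rouché theorem [11], the characteristic values of such a family converge to those of its limit, and each characteristic value of the limit is approximated. The exponents in this regime therefore contribute exactly $\sigma_{\rm env}$ to (4).

***Exponents with $r/\varepsilon^2\to\infty$.*** We allow $r\le5/4$. Let $\omega_j$ be the frequency nearest to $r$, admitting $\omega_0=0$. Let $\omega_{j'}$ be the frequency nearest to $\omega-r$, and put $J=L-j'$. Then, for large $L$,

$$
J\asymp L\sqrt r\to\infty,\qquad j\le0.7J,\qquad J\le0.8L.
$$

The middle inequality follows from the convexity of $\arcsin$. Indeed, up to rounding, the ratio of $\sin(\pi j\varepsilon/2)$ to $\sin(\pi J\varepsilon/2)$ is $\sqrt{r/(4-r)}<0.68$.

We retain $e_1=\psi_j$ in harmonic $0$ (omitted if $j=0$) and $e_2=\psi_{j'}$ in harmonic $-1$. Let $G$ be the diagonal operator $\bigoplus_m R_m$ on the remaining modes. Factoring $s_m^2-\omega_k^2$ and using the choice of nearest frequencies gives

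$$
|G_{0,k}|\lesssim\frac{k}{|k-j|},\qquad
|G_{-1,L-l}|\lesssim\frac{L^2}{|J^2-l^2|},\qquad
|G_{1,L-l}|\lesssim\frac{L^2}{J^2+l^2}. \tag{S4}
$$

Also $|G_{m,k}|\lesssim1$ for $|m|\ge2$. In particular, $\|G\|\lesssim L^2/J$.

*Step 1: the coupling.* Define

$$
S_{kl}=\big(\psi_k,(-1)^nB\psi_{L-l}\big)=\Sigma_{l+k}+\Sigma_{l-k},\qquad
\Sigma_\mu=\varepsilon\sum_{n=0}^NB_n\sin\pi\mu\varepsilon(n+\tfrac12).
$$

Sum by parts twice, using the difference bounds on $B$ together with $B_0=\alpha+O(\varepsilon)$ and $B_N=-\alpha+O(\varepsilon)$. For $\mu\notin2L\mathbb Z$ this gives

$$
\Sigma_\mu=\frac{\varepsilon\alpha\,(1+(-1)^\mu)}{2\sin(\pi\mu\varepsilon/2)}+O\big(\operatorname{dist}(\mu,2L\mathbb Z)^{-2}\big). \tag{S5}
$$

Since $\Sigma_0=0$, it follows that $|S_{kl}|\lesssim(1+|k-l|)^{-1}$.

For $k\le0.8J$ we claim that

$$
\sum_l\varepsilon^2\big(|G_{1,L-l}|+|G_{-1,L-l}|\big)|S_{kl}|^2\lesssim J^{-2}, \tag{S6}
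$$

with entries of $G$ at the retained modes set to zero. For $l\le0.9J$, use $\varepsilon^2|G|\lesssim J^{-2}$ and $\sum_l|S_{kl}|^2\lesssim1$. For $l>0.9J$, use $|S_{kl}|^2\lesssim J^{-2}$ and $\sum_l\varepsilon^2|G|\lesssim J^{-1}\log J$.

*Step 2: elimination of the other modes.* Write $\mathcal V=\mathcal V'+O(\varepsilon^2)$, where $\mathcal V'$ contains only the leading terms of $\kappa^{(\pm1)}$. We show that

$$W=|G|^{1/2}\mathcal V|G|^{1/2}$$

tends to zero in norm. There are three kinds of terms.

- The $O(\varepsilon^2)$ remainder contributes $O(\varepsilon^2\|G\|)=O(1/J)$.
- Blocks of $\mathcal V'$ with bounded $G$ on one side contribute $O(\varepsilon\|G\|^{1/2})=O(J^{-1/2})$. These include the modes $k>0.8J$ of harmonic $0$.
- The remaining blocks couple the modes $k\le0.8J$ of harmonic $0$ to harmonics $\pm1$. By (S4) and (S6), their squared Hilbert-Schmidt norm is $\lesssim J^{-2}\sum_{k\le0.8J}|G_{0,k}|\lesssim J^{-1}\log J$.

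Put $\Theta=G/|G|$. Equation (S3) is now equivalent to its Schur complement on $e_1,e_2$, in which $\mathcal V$ is replaced by

$$
T=\mathcal V+\mathcal V|G|^{1/2}(\Theta^{-1}-W)^{-1}|G|^{1/2}\mathcal V .
$$

Let $b_1^2=\omega_j/2\le r$ and $b_2^2=\omega_{j'}/2$. For $A=1,2$, set $\xi_A=b_A|G|^{1/2}\mathcal V'e_A$. By (S6),

$$\|\xi_1\|^2\lesssim r/J^2\lesssim\varepsilon^2.$$

Splitting the sum at $k=0.8J$ gives

$$\|\xi_2\|^2\lesssim\varepsilon^2(1+J^{-1}\log J).$$

Replacing $\mathcal V'$ by $\mathcal V$ changes these vectors by $O(\varepsilon^2\|G\|^{1/2})=o(\varepsilon)$. Hence

$$
b_Ab_{A'}T_{AA'}=b_Ab_{A'}\mathcal V_{AA'}+(\xi_A,\Theta\xi_{A'})+o(\varepsilon^2). \tag{S7}
$$

The vectors $\xi_1$ and $\xi_2$ occupy odd and even harmonics, respectively, so their cross terms vanish. All entries in (S7) are $O(\varepsilon^2)$. For the off-diagonal ones, use $\mathcal V_{12}=p\varepsilon S_{jJ}+O(\varepsilon^3)$ and $|S_{jJ}|\lesssim1/J$.

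With the same weights, the left side of (S3) has the diagonal entries

$$
d_1=\frac{\nu^2-\omega_j^2}{2\omega_j}+O(\varepsilon^3),\qquad
d_2=\frac{(\omega-\nu)^2-\omega_{j'}^2}{2\omega_{j'}}+O(\varepsilon^4).
$$

The determinant can vanish only if one of these is $O(\varepsilon^2)$. This forces $\operatorname{Im}\nu=O(\varepsilon^2)$, which we assume from now on.

*Step 3: the frequency shifts.* We have

$$
(\xi_1,\Theta\xi_1)=b_1^2p^2\varepsilon^2\sum_l\big(G_{1,L-l}+G_{-1,L-l}\big)|S_{jl}|^2.
$$

By the proof of (S6), the terms with $|l-j|>M$ contribute $O(\varepsilon^2/M)+o(\varepsilon^2)$. For $|l-j|\le M$, we have $\omega_l^2=r^2+o(r)$ and $\omega_{L-l}^2=4-\omega_l^2$. Therefore

$$
r\big(G_{1,L-l}+G_{-1,L-l}\big)=\frac{4-r^2}{2r+4}+\frac{4-r^2}{2r-4}+o(1)=-r+o(1).
$$

Likewise, the sum for $\xi_2$ localizes to $|k-J|\le M$. There $\omega_k^2=r(4-r)(1+o(1))$, so

$$
G_{0,k}+G_{-2,k}=\frac{4-r}{2r-4}+\frac{r}{4-2r}+o(1)=-1+o(1).
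$$

Parseval's identity and the Riemann-Lebesgue lemma give

$$\sum_k|S_{kJ}|^2\to\langle|U|^2\rangle,\qquad \varepsilon^{-2}\mathcal V_{22}\to q\langle|U|^2\rangle.$$

The same limits hold for $\sum_l|S_{jl}|^2$ and $\varepsilon^{-2}\mathcal V_{11}$ if $r$ stays away from $0$. If $r\to0$, both contributions to $b_1^2T_{11}$ are $o(\varepsilon^2)$, and $b_1\to0$. Letting $L\to\infty$ and then $M\to\infty$, we obtain in every case

$$
b_A^2T_{AA}=\varepsilon^2\big(b_A^2\beta+o(1)\big). \tag{S8}
$$

The leading term is real. Suppose that $j=0$, or that one of $|d_1|/\varepsilon^2$ and $|d_2|/\varepsilon^2$ tends to infinity. Then a single diagonal equation decides the root, and (S8) gives $\operatorname{Im}\nu=o(\varepsilon^2)$.

*Step 4: resonant pairs.* In the remaining case, both $d_1$ and $d_2$ are $O(\varepsilon^2)$. Then $s=\omega_j/2\ge\varepsilon$ and $s'=\omega_{j'}/2$ satisfy $s+s'=1+O(\varepsilon^2)$.

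If $j+j'$ is odd, (S5) gives $S_{jJ}=O(J^{-2})$. If it is even, (S5) gives

$$
S_{jJ}=\frac{2\varepsilon\alpha\sqrt{(1-s^2)(1-s'^2)}}{1-s^2-s'^2}+O(J^{-2}).
$$

Up to factors $1+O(\varepsilon)$, we have $1-s^2-s'^2=2ss'$ and $(1-s)(1-s')=ss'$. It follows that

$$b_1^2b_2^2T_{12}T_{21}=\varepsilon^4\big(g^2+o(1)\big),$$

where $g^2=p^2\alpha^2(2+ss')$ for even $j+j'$, and $g=0$ for odd $j+j'$.

Set $X=\varepsilon^{-2}(\nu-\omega_j)-s\beta$. By (S8), the vanishing of the determinant becomes

$$
X^2+\Delta_{jj'}X+g^2=o(1), \tag{S9}
$$

uniformly for bounded $X$. Therefore

$$|\operatorname{Im}X|=[g^2-\Delta_{jj'}^2/4]_+^{1/2}+o(1)\le\sigma_L+o(1).$$

This completes the upper bound in (4).

For the lower bound, suppose that $\sigma_L$ stays away from $0$ along a subsequence, and choose maximizing pairs with $j\le j'$. For bounded $X$ we then have $\varepsilon\le r\le5/4$, and $j,j'$ are the nearest indices used above. The Schur complement is analytic in $\nu$, since $|G|$ and $\Theta$ served only to estimate it. Rouché's theorem applied to (S9) gives an exponent with $\operatorname{Im}\nu=-\varepsilon^2(\sigma_L+o(1))$. Together with the case $r=O(\varepsilon^2)$ and the bound $\rho_L\ge-\gamma/2$, this proves Theorem 1. ∎

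***Branches of the envelope problem.*** We now prove Theorem 2.

*Step 1: the small state.* On Dirichlet functions that are odd about $x=1/2$, the operator $\partial_x^2+\Omega$ is invertible. The implicit function theorem gives, in $C^2$,

$$
U_0=\alpha\,\frac{\sin\sqrt\Omega(\frac12-x)}{\sin(\sqrt\Omega/2)}+O(\Gamma^2).
$$

The dip count follows. The operator $\mathcal JH$ differs from a skew-adjoint one by $O(\Gamma^2)$, so $\sigma_{\rm env}=O(\Gamma^2)<\Gamma/2$. This proves (i).

*Step 2: the undriven states.* The function $\varphi=\varphi_j$ vanishes at both ends and solves

$$\varphi''+\tilde\Omega\varphi-c\varphi^3=0,\qquad \tilde\Omega=(1+\eta^2)b^2.$$

Its mean square is $I=\langle\varphi^2\rangle=\frac{16}3j^2K(K-E)$. Thus $\mathcal E(\varphi)=0$ when $\Omega=\tilde\Omega-hI=\Omega_j(\eta)$. Moreover, $I/\varphi'(0)=\theta_*(\eta)$.

Both $\tilde\Omega$ and $I$ have positive $\eta$-derivatives. So does $\Omega_j$. Indeed, with $t=\eta^2$ and $\mathcal A=E-(1-t)K>0$,

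$$
\frac{d}{dt}\frac{\Omega_j}{4j^2}=\frac{K^2}3+\frac{2K\mathcal A}{3t}+\frac23\big[(1+t)K+2\mathcal A\big]\frac{dK}{dt}>0.
$$

At $\varphi$, the operator $H$ acts on imaginary and real parts, respectively, by

$$
\mathcal L_-=\partial_x^2+\tilde\Omega-c\varphi^2,\qquad
\mathcal L_+=\mathcal L_0+2h\varphi\langle\varphi\,\cdot\rangle,
$$

where $\mathcal L_0=\mathcal L_--2c\varphi^2$. The kernel of $\mathcal L_-$ is spanned by $\varphi$.

Differentiating the sn solution in $\eta$ at fixed $\tilde\Omega$ gives a solution of $\mathcal L_0v=0$ with $v(0)=0$. It has $v(1)\ne0$, because the period has positive $\eta$-derivative. Hence $\mathcal L_0$ is invertible.

Since $\mathcal L_0\partial_{\tilde\Omega}\varphi=-\varphi$, a kernel of $\mathcal L_+$ would require $1-h\,dI/d\tilde\Omega=0$. But this quantity equals $d\Omega/d\tilde\Omega>0$. So $\mathcal L_+$ is invertible, and

$$
\langle\varphi\,\mathcal L_+^{-1}\varphi\rangle=-I'/2<0,\qquad I'=dI/d\Omega. \tag{S10}
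$$

*Step 3: phase locking and dips.* Write

$$U=e^{i\chi}(\varphi+v)+\alpha(1-2x),$$

with $v$ Dirichlet and orthogonal to $i\varphi$ in the real inner product. Lyapunov-Schmidt reduction gives $v=O(\Gamma)$, smoothly in $\chi$ and $\Gamma$. Because $j$ is even,

$$\langle\varphi\,\mathcal L_-(1-2x)\rangle=\varphi'(0)+\varphi'(1)=2\varphi'(0).$$

The remaining scalar equation is therefore

$$
\Gamma I-\alpha\varphi'(0)\sin\chi+O(\Gamma^2)=0.
$$

This proves the existence and nonexistence statements in (ii).

In $C^2$, $|U|^2$ tends to $\varphi^2$, whose critical points are nondegenerate. Its $j-1$ interior minima persist. At the ends,

$$(|U|^2)'(0)=2\alpha\varphi'(0)\cos\chi+O(\Gamma^2),$$

and $(|U|^2)'(1)$ has the opposite leading term. Thus one additional minimum appears near each end exactly when $\cos\chi<0$.

***Stability of the envelope states.*** The spectrum of $\mathcal JH/4$ is invariant under $\zeta\mapsto-\zeta$ and $\zeta\mapsto\bar\zeta$. Consequently, a simple imaginary eigenvalue stays imaginary under small perturbations.

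The operator is also a bounded perturbation of $\mathcal J\partial_x^2/4$, whose eigenvalues $\pm i\pi^2l^2/4$ are simple and have growing gaps. Uniformly for bounded $U$ and $\Omega$, all eigenvalues outside a fixed contour are therefore simple and imaginary. Only finitely many eigenvalues remain to be examined.

*Step 1: the pair near zero.* Put $\tilde U=U-\alpha(1-2x)$. Gauge invariance gives $\mathcal E'(U)(iU)=2\Gamma U$, so $H(i\tilde U)=O(\Gamma)$. Hence the simple small eigenvalue $\vartheta$ of $H$ equals the Rayleigh quotient of $i\tilde U$, up to $O(\Gamma^2)$. Green's identity gives

$$
\vartheta I=-\alpha\operatorname{Re}\big(\tilde U'(0)+\tilde U'(1)\big)+O(\Gamma^2)=-2\alpha\varphi'(0)\cos\chi+O(\Gamma^2).
$$

Let $e$ be the corresponding unit eigenvector. Eliminating $e^\perp$ from $(H+4\zeta\mathcal J)v=0$ gives, for small $\zeta$,

$$
\vartheta+16\zeta^2\Big(\mathcal Je,\big[(H+4\zeta\mathcal J)|_{e^\perp}\big]^{-1}\mathcal Je\Big)=0,
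$$

where the restriction denotes compression to $e^\perp$. By (S10), zero has algebraic multiplicity two at $\Gamma=0$. For small $\Gamma>0$, the two eigenvalues satisfy

$$
\zeta^2=-\frac{\alpha\varphi'(0)\cos\chi}{4I'}\,(1+o(1)).
$$

By symmetry, $\zeta^2$ is real. The pair is therefore imaginary for $U_j^+$. For $U_j^-$ it is real and of size $\sqrt\Gamma\gg\Gamma/2$.

*Step 2: the nonzero eigenvalues at $\Gamma=0$.* Let $(v_1,v_2)$ be the components of an eigenfunction with $\zeta\ne0$. Then $\mathcal L_-v_2=-4\zeta v_1$, which implies $\langle\varphi v_1\rangle=0$. The nonlocal term thus vanishes. Odd periodic extension yields a bounded eigenfunction on $\mathbb R$ of the local defocusing NLS equation linearized about its sn wave.

We now use the theorem of Bottman, Deconinck and Nivala [12], reproved in [13]: *for every modulus in $(0,1)$, this linearization has no eigenvalue off the imaginary axis with a bounded eigenfunction.* Hence every $\zeta$ is imaginary.

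It remains to show that these eigenvalues are simple for all but a discrete set of moduli. At $\eta=0$ they are given by

$$4i\zeta=\pi^2(l^2-j^2)\qquad\text{and}\qquad 4i\zeta=-\pi^2(l'^2-j^2),\qquad l,l'\ge1.$$

A nonzero eigenvalue is multiple only if $l^2+l'^2=2j^2$ with $l\ne j$, and it is then double.

Let $R=2\eta b/\sqrt3$ be the amplitude of $\varphi$. Then

$$\tilde\Omega=\pi^2j^2+\tfrac34cR^2+O(R^4),\qquad \varphi^2=R^2\sin^2\pi jx+O(R^4).$$

To first order in $R^2$, the two values of $4i\zeta$ move by $+cR^2/4$ and $-cR^2/4$. They are not coupled at this order. Coupling would require $l=l'$, $l+l'=2j$ or $|l-l'|=2j$, and each of these is incompatible with $l^2+l'^2=2j^2$ and $l\ne j$. So all nonzero eigenvalues are simple for small $\eta>0$.

On any interval $[0,\eta_{\max}]\subset[0,1)$, the eigenvalues inside a fixed large contour are the roots of a polynomial whose coefficients are analytic in $\eta$. Divide this polynomial by $\zeta^2$. The discriminant of the quotient is analytic and not identically zero, so it has finitely many zeros in the interval. Their images under the maps $\Omega_j$ form the locally finite set excluded in Theorem 2.

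Outside that set, all nonzero eigenvalues remain imaginary for small $\Gamma$. Together with Step 1, this gives $\sigma_{\rm env}=0$ for $U_j^+$ and $\sigma_{\rm env}>\Gamma/2$ for $U_j^-$. It also shows that $\Gamma/2$ is an eigenvalue for neither state. This completes the proof of Theorem 2. ∎
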